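\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\soft}{soft}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}

\title{Optimal Hardness of Query Algorithms for Gapped States\\ in the Sherrington--Kirkpatrick Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

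\begin{document}
\maketitle

\begin{abstract}
A configuration of the Sherrington--Kirkpatrick spin glass is \emph{gapped} if almost every spin agrees with its local field by a margin $\gamma>0$. Gapped states exist, but simulations of the dynamics do not find them. They end in \emph{marginal} states, where about $\gamma^2N$ of the $N$ spins have margin below $\gamma$. Behrens, Arpino, Kivva and Zdeborov\'a, and Minzer, Sah and Sawhney, conjectured that this reflects a computational barrier. The known lower bounds, due to Huang and Sellke, require the algorithm to be stable under perturbations of the disorder.

We establish the barrier for every algorithm that makes at most $cN^2$ adaptive linear queries to the disorder, with no assumption on stability or running time. Except with probability $e^{-cN}$, its output has $\Omega(\gamma^2N/\log^2(1/\gamma))$ spins of margin below $\gamma$. This covers Glauber dynamics and simulated annealing, at any temperatures, for $cN$ sweeps, and steepest ascent for $\Omega(N\log N)$ flips. The query budget is optimal up to the constant. The exponent of $\gamma$ is optimal too: an efficient algorithm leaves only $O(\gamma^2\log(1/\gamma)N)$ such spins.

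The proof builds on an idea of Gamarnik, K{\i}z{\i}lda\u{g} and Warnke, which is to stop the algorithm and resample the randomness it has not yet seen.
\end{abstract}

\section{Introduction}

This paper concerns the search for robust local optima of the Sherrington--Kirkpatrick (SK) Hamiltonian
\[
H(\sigma)=\tfrac12\sigma^{\mathsf T}G\sigma,\qquad \sigma\in\{\pm1\}^N.
\]
Here $G$ is symmetric with zero diagonal and has independent $N(0,1/N)$ entries above the diagonal. The \emph{stability} of spin $i$ is $\sigma_i(Gσ)_i$; flipping the spin lowers $H$ by twice this amount. A spin is \emph{$\gamma$-soft} if its stability is below $\gamma$. A configuration is \emph{$(\gamma,\delta)$-gapped} if at most $\delta N$ of its spins are $\gamma$-soft.

For every sufficiently small constant $\gamma>0$ and every $\delta>0$, such configurations exist with high probability (whp)~\cite{DGZ23,MSS23}. Natural dynamics appear never to reach them. After a quench, the empirical density of the stabilities is observed to vanish linearly at zero, so that about $\gamma^2N$ spins are $\gamma$-soft~\cite{PP79,EBBM06}. This linear \emph{pseudogap} is a basic example of marginal stability in glassy systems~\cite{MW15}. The authors of~\cite{BAKZ22,MSS23} conjectured that no efficient algorithm finds gapped states. Even for Glauber dynamics, to our knowledge, nothing of this kind was known on polynomial time scales. We therefore ask:
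\begin{center}
\emph{Can the dynamics find a gapped state, and how many soft spins must it leave?}
\end{center}

We answer both questions for up to $cN^2$ spin updates. It cannot, and it leaves at least $\gamma^{2+o(1)}N$ soft spins, where $o(1)\to0$ as $\gamma\to0$. The same holds for every algorithm that reads $G$ through $cN^2$ linear queries, and for this class the exponent $2$ is attained.

\subsection{Query Algorithms: Informal Description}

A query algorithm repeatedly chooses a linear function of the entries of $G$ and receives its exact value. Each choice may depend arbitrarily on the earlier answers. An entry $G_{ij}$, a local field $(G\sigma)_i$ and an energy $H(\sigma)$ each cost one query, and a product $Gx$ costs $N$. A budget of $cN^2$ thus pays for $cN$ sweeps of any annealing scheme, or for $cN$ iterations of gradient ascent, message passing or the Lanczos method. Query lower bounds of this type are known for eigenvector problems; see~\cite{SER18}.

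\subsection{Prior Work: OGP as a Barrier to Stable Algorithms}

The Overlap Gap Property (OGP)~\cite{GS14} says that solutions of nearby instances cannot lie at certain intermediate distances. An algorithm whose output moves continuously with its input cannot cross such a gap. This principle gives the optimal energy of Lipschitz algorithms for spin glasses~\cite{HS21}.

The closest work to ours is by Huang and Sellke~\cite{HS25}. They show that Lipschitz algorithms and polynomials of degree $o(N)$ fail to find $(\gamma,\delta)$-gapped states when $\delta$ is small in terms of $\gamma$. For spherical models without external field, they also show that Langevin dynamics misses stable local optima in dimension-free time. Isolated perceptron solutions are treated in~\cite{GHLS26}, again for stable algorithms. For SK dynamics itself, an exact description is available for a bounded number of sweeps~\cite{DGZ25}.

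We know of no stability estimate for low-temperature Glauber dynamics over polynomially many sweeps. A general query algorithm has none, since it may use the digits of one answer as a random seed. Conversely, a low-degree polynomial may read all of $G$, so the two classes of algorithms are incomparable.

\subsection{Lower Bounds for Online Algorithms}

Gamarnik, K{\i}z{\i}lda\u{g} and Warnke~\cite{GKW25}, building on~\cite{GKPX23}, dispensed with stability for online algorithms that search for independent sets. They stop the algorithm when its partial solution reaches a critical size and resample everything not yet revealed. The resulting outputs overlap in a forbidden way. The method has since been applied to other online problems~\cite{DDK26,GRS26}.

It is also our starting point, but two features of the online setting are absent here. A query algorithm commits to no partial solution. Moreover, what it knows about its own output can jump from very little to nearly everything in one step. Section~\ref{sec:overview} explains how we deal with both.

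\subsection{Summary of Contributions}

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
Every algorithm that makes $o(N^2)$ linear queries leaves $\Omega(\gamma^2N/\log^2(1/\gamma))$ spins $\gamma$-soft whp.
\end{theorem}

\begin{theorem}[Informal version of Theorem~\ref{thm:alg}]
An efficient algorithm with $O(N\log N)$ queries leaves only $O(\gamma^2\log(1/\gamma)N)$ spins $\gamma$-soft whp.
\end{theorem}

The optimal fraction of soft spins is therefore $\gamma^{2+o(1)}$ for all budgets between $N\log N$ and $o(N^2)$, up to a constant factor at the lower end. With $\binom N2$ queries, exhaustive search brings it down to $o(1)$. We do not prove the conjecture of~\cite{BAKZ22,MSS23} for all polynomial-time algorithms, and we do not treat dynamics beyond $cN^2$ updates.

\section{Setup and Main Results}

\subsection{Query Algorithms: Formal Definition}

Let $D=\binom N2$. For $h\in\R^D$, let $M(h)$ be the symmetric zero-diagonal matrix with entries $h_{ij}/\sqrt N$. Then $G=M(g)$ for a standard Gaussian $g\in\R^D$. We write $\fr\{\cdot\}$ for the fraction of indices $i\in[N]$ that satisfy a condition, and set
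\[
\soft_\gamma(\sigma,G):=\fr\{\sigma_i(G\sigma)_i<\gamma\}.
\]

\begin{definition}
A \emph{$q$-query algorithm} $\A$ has a seed $\omega$ independent of $g$. In each of at most $q$ rounds it chooses $v\in\R^D$ and receives $\ip vg$. It then outputs $\A(g,\omega)\in\{\pm1\}^N$. Each query, and the output, is a measurable function of $\omega$ and the earlier answers.
\end{definition}

\subsection{Main Results}

\begin{theorem}\label{thm:main}
There are absolute constants $c_*,\gamma_*>0$ with the following property. For every $\gamma\in(0,\gamma_*)$ there is $c>0$ such that, for all large $N$, every $cN^2$-query algorithm $\A$ satisfies
\[
\Pr\Bigl[\soft_\gamma(\A(g,\omega),G)\le \frac{c_*\gamma^2}{\log^2(1/\gamma)}\Bigr]\le e^{-cN}.
\]
\end{theorem}

A \emph{single-site dynamics} repeatedly selects a spin $i$, observes $(G\sigma)_i$, and decides whether to flip that spin. Its choices may depend on its history and on independent randomness. Examples are the heat-bath and Metropolis chains under any cooling schedule, including zero temperature. \emph{Steepest ascent} flips a spin of smallest stability for as long as that stability is negative.

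\begin{coro}\label{cor:dyn}
Let $\gamma,c$ be as in Theorem~\ref{thm:main}, and start from a configuration independent of $G$. Whp, more than $c_*\gamma^2N/\log^2(1/\gamma)$ spins are $\gamma$-soft in
\begin{enumerate}
\item[(a)] every state visited by a given single-site dynamics in its first $cN^2$ updates;
\item[(b)] every state visited by steepest ascent in its first $(c/12)N\log N$ flips.
\end{enumerate}
\end{coro}

We prove the corollary in Appendix~\ref{apx:dyn}.

\subsection{Sharpness of the Exponent}

\begin{theorem}\label{thm:alg}
There is an absolute constant $C_*$ such that, for every sufficiently small fixed $\gamma>0$, some polynomial-time algorithm with $O(N\log N)$ queries whp outputs $\sigma$ with
\[
\soft_\gamma(\sigma,G)\le C_*\gamma^2\log(1/\gamma).
\]
\end{theorem}

\section{Overview of Technical Arguments}\label{sec:overview}

Let $\sigma$ be the output, and let $\cF_t$ be the information available after $t$ measurements. The martingale $m_t=\E[\sigma\mid\cF_t]$ plays the role of a partial solution. Its remaining uncertainty is $\rho_t=1-|m_t|^2/N$.

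\paragraph{Resampling at a Stopping Time}
As in~\cite{GKW25}, we resample the future at time $t$ and obtain a second output $\sigma'$. It differs from $\sigma$ in about $\rho_tN/2$ spins. Suppose that $\rho_t\ll\gamma^2/\log(1/\gamma)$ and that the local fields are known to accuracy $\gamma$. Then the fields nearly determine the sign of every spin that is not soft. So $\Omega(\rho_tN)$ spins must be soft. This local obstruction is in the spirit of the OGP in~\cite{HS25}. The difficulty is to find such a time at which $\rho_t$ is not too small.

\paragraph{Spread Posteriors}
After each measurement we reveal a little side information about $\sigma$, chosen so that its conditional law becomes sub-Gaussian. The total information revealed is a small multiple of $N$, however many measurements there are. A sub-Gaussian vector is nearly orthogonal to any small subspace. Hence, if $m_t$ jumps, most local fields at the new point contain a Gaussian component that has not been measured. This is where the query budget enters.

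\paragraph{Passing Through Every Scale}
Whenever $\rho_t$ has halved, we reveal the fields $Gm_t$. We show that $\rho_t$ cannot fall by more than a factor $O(\log(1/\gamma))$ between two such times. After a larger fall, the unmeasured Gaussian components would leave many spins opposed to their fields, and the few undecided spins could not repair them. The process therefore passes through a scale at which the local obstruction applies.

\section{Impossibility Result: Proof of Theorem~\ref{thm:main}}\label{sec:main}

The absolute constants $C_1,c_1,c_2,c_3,c_0$ are fixed below, in that order. For small $\gamma$ put
\begin{equation}\label{eq:par}
\lambda=\log\frac1\gamma,\quad \delta=\frac{c_0\gamma^2}{\lambda^2},\quad \eta=\frac{\delta\gamma^2}8,\quad K=\Bigl\lceil\log_2\frac1\delta\Bigr\rceil,\quad R=\lceil 2cN^2\rceil .
\end{equation}
We take $\gamma$ so small that $\log(e/\delta)\le3\lambda$. The constant $c\le\eta$ is chosen last, and $N$ is large throughout.

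We show that no $cN^2$-query algorithm achieves $\soft_{2\gamma}\le\delta$ with probability at least $e^{-\eta N}$. Replacing $\gamma$ by $\gamma/2$ then gives the theorem. Suppose that some algorithm does. By averaging over the seed, we may assume that it is deterministic.

We write $|\cdot|$ for the Euclidean norm, and $\|x\|=|x|/\sqrt N$ for $x\in\R^N$. Define $f_i(x)\in\R^D$ by $\ip{f_i(x)}{h}=(M(h)x)_i$. Then
\begin{equation}\label{eq:basic}
\|M(h)\|_F^2=\frac{2|h|^2}N,\qquad \ip{f_i(x)}{f_i(y)}=\frac{\ip xy-x_iy_i}N,\qquad \Cov(Gx)\preceq2\|x\|^2I .
\end{equation}
Two routine Gaussian facts are proved in Appendix~\ref{apx:gauss}.

\begin{lemma}\label{lem:gauss}
(a) There is an absolute constant $C\ge1$ such that the following event $\cE$ holds whp: $\|G\|_\op\le3$, and $\|G_{A,B}\|_\op^2\le C(n/N)\log(eN/n)$ for all $n\in[N]$ and all $A,B\subseteq[N]$ of size at most $n$.

(b) Let $Y$ be Gaussian with variance at most $V$, and let $\chi\in\{\pm1\}$ satisfy $\chi\,\E Y\ge0$. Then for all $a>0$,
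\[
\Pr[\chi Y<-a]\le(2\sqrt V/a)\,\Pr[|Y|\le a].
\]
\end{lemma}

\subsection{Reduction to spread explorations}

Call a law on $\{\pm1\}^N$ with mean $m$ \emph{spread} if $d=\sigma-m$ satisfies $\E e^{\ip zd}\le e^{|z|^2/(4\eta)}$ for all $z\in\R^N$. In that case $\Cov(d)\preceq I/(2\eta)$. Also, for $u>0$ and $0\preceq Q\preceq LI$,
\begin{equation}\label{eq:tails}
\Pr[\ip zd\ge u]\le e^{-\eta u^2/|z|^2},\qquad \Pr[d^{\mathsf T}Qd\ge u]\le e^{(\tr Q-\eta u)/(2L)}.
\end{equation}
Both are Chernoff bounds. For the second (cf.~\cite{HKZ12}), let $\xi$ be an independent standard Gaussian vector and note that
\[
\E e^{\eta d^{\mathsf T}Qd/(2L)}=\E e^{\sqrt{\eta/L}\,\ip{Q^{1/2}\xi}{d}}\le\E e^{\xi^{\mathsf T}Q\xi/(4L)}\le e^{\tr Q/(2L)}.
\]

The next proposition, proved in Section~\ref{sec:explore}, replaces the algorithm by a more convenient process.

\begin{proposition}\label{prop:explore}
On some probability space there are a filtration $(\cF_t)_{0\le t\le D}$, a random $\sigma\in\{\pm1\}^N$ and a vector $g=\sum_{t=1}^D\zeta_tu_t$ with the following properties. Write $G=M(g)$, $m_t=\E[\sigma\mid\cF_t]$ and $\rho_t=1-\|m_t\|^2$.
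\begin{enumerate}
\item[(P1)] The vectors $u_1,\dots,u_D$ are orthonormal, and $u_t$ is $\cF_{t-1}$-measurable. The variable $\zeta_t$ is $\cF_t$-measurable, standard normal, and independent of $\cF_{t-1}$.
\item[(P2)] For every $t$, the law of $\sigma$ given $\cF_t$ is spread.
\item[(P3)] $\E\soft_\gamma(\sigma,G)\le2\delta$.
\item[(P4)] There are stopping times $0=\tau_0\le\tau_0'\le\tau_1\le\dots\le\tau_K\le R$ such that, with $x_k=m_{\tau_k}$ and $r_k=\rho_{\tau_k}$, the following holds for $k<K$. The list $(u_t)_{\tau_k<t\le\tau_k'}$ is $\cF_{\tau_k}$-measurable and has length at most $N$. The span of $u_1,\dots,u_{\tau_k'}$ contains every $f_i(x_k)$. Finally, $\tau_{k+1}$ is the first $t\ge\tau_k'$ with $\rho_t\le r_k/2$.
\end{enumerate}
\end{proposition}

We work on this space from now on. Let $\Pi_t$ be the projection onto the span of $u_1,\dots,u_t$. By (P1), the process $\exp(\mathrm i\ip z{\Pi_tg}+|\Pi_tz|^2/2)$ is a martingale for every $z\in\R^D$. Hence $g$ is standard Gaussian, and given $\cF_t$ it is Gaussian with mean $\Pi_tg$ and covariance $I-\Pi_t$. Put
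\[
\bar G_t=\E[G\mid\cF_t]=M(\Pi_tg),\qquad V_t=\|\Cov(Gm_t\mid\cF_t)\|_\op\le2 .
\]
For $t\ge\tau_k'$ the vector $Gx_k$ is known, so~\eqref{eq:basic} gives
\begin{equation}\label{eq:V}
V_t\le2\|m_t-x_k\|^2 .
\end{equation}
Since $1-|x|\ge(1-x^2)/2$ on $[-1,1]$, every fixed $\chi\in\{\pm1\}^N$ satisfies
\begin{equation}\label{eq:amb}
\E[\fr\{\sigma_i\ne\chi_i\}\mid\cF_t]\ge\rho_t/4 .
\end{equation}

\subsection{Comparison argument via the resampled output}

The \emph{output resampled at time $t$} is a vector $\sigma'$ which, given $\cF_t$, has the law of $\sigma$ and is independent of everything else. We estimate the following quantity from both sides:
\[
B_t(a):=\E\bigl[\fr\{\sigma_i'(G\sigma')_i\le-a\}\mid\cF_t\bigr].
\]
Let $b_t:=\E[\soft_\gamma(\sigma,G)+\mathbf 1_{\cE^c}\mid\cF_t]$. This is a nonnegative martingale of mean at most $3\delta$.

\subsubsection{Upper bound: few flips move few fields}

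\begin{lemma}\label{lem:rigid}
Let $C_1=16C$. If $\max\{\rho_t,\delta\}\le r\le1$ and $a^2\ge C_1r\log(e/r)$, then
\begin{equation}\label{eq:rigid}
\E\bigl[\fr\{\sigma_i(G\sigma')_i\le\gamma-a\}\mid\cF_t\bigr]\le b_t+\frac{C_1r^2\log(e/r)}{a^2}+o(1),
\end{equation}
where the $o(1)$ term is deterministic and uniform in $t,r,a$. Consequently $B_t(a)\le b_t+2r$.
\end{lemma}

\begin{proof}
Given $\cF_t$, the fraction of disagreements between $\sigma$ and $\sigma'$ has mean $\rho_t/2$. By (P2) its variance is $O(1/(\eta N))$. It is therefore at most $r$ with probability $1-o(1)$. Assume this and $\cE$, and put $w=\sigma-\sigma'$ and $n=\lceil rN\rceil$.

Suppose that exactly $j$ indices have $|(Gw)_i|\ge a$. Since $w$ has at most $n$ nonzero entries and $|w|^2\le4rN$, the event $\cE$ gives
\[
\min\{j,n\}\,a^2\le8Cr^2\log(e/r)N\le a^2rN/2 .
\]
The minimum is thus $j$, and $j/N\le C_1r^2\log(e/r)/a^2$. Every other index with $\sigma_i(G\sigma')_i\le\gamma-a$ is $\gamma$-soft in $\sigma$. This proves~\eqref{eq:rigid}.

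The middle term on the right of~\eqref{eq:rigid} is at most $r$. Replacing $\sigma_i$ by $\sigma_i'$ on the left costs at most $\rho_t/2\le r/2$. The bound on $B_t(a)$ follows.
\end{proof}

\subsubsection{Lower bound: unmeasured fields}

A \emph{step} is a pair of stopping times $(s,t)$ that equals $(\tau_k,\tau_k')$ for some $k<K$, or $(j-1,j)$ for some $j\in[R]$. The following estimate is proved in Section~\ref{sec:fresh}.

\begin{proposition}\label{prop:fresh}
There is an absolute constant $c_1>0$ such that, if $c$ is small enough in terms of $\gamma$, then whp every step $(s,t)$ with $\rho_s\ge\delta$ satisfies
\[
B_t(\sqrt{\rho_s})\ge c_1\rho_s\min\bigl\{1,\sqrt{\rho_s/V_s}\bigr\}.
\]
\end{proposition}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

Set
\begin{gather*}
c_2=\min\Bigl\{\frac1{6C_1},\frac{c_1}{28}\Bigr\},\qquad c_3=\min\Bigl\{c_2,\frac1{1248C_1}\Bigr\},\qquad c_0=\frac{c_2c_3}{2000},\\
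\theta=\frac{c_2}\lambda,\qquad \rho_*=\frac{c_3\gamma^2}\lambda,
\end{gather*}
so that $\theta\rho_*=2000\delta$.

By the maximal inequality, $\max_tb_t\le12\delta$ with probability at least $3/4$. By (P2) and Doob's $L^2$ inequality, whp $|\ip{m_t-x_k}{x_k}|\le\delta N/4$ for all $k\le K$ and $t\ge\tau_k$. This implies $\|m_t-x_k\|^2\le r_k+\delta/2$. Fix an outcome on which these two events and the conclusion of Proposition~\ref{prop:fresh} hold. By~\eqref{eq:V},
\begin{equation}\label{eq:V2}
V_t\le3r_k\qquad\text{whenever $k<K$, $t\ge\tau_k'$ and $r_k\ge\delta$.}
\end{equation}

\paragraph{No step is a large jump.}
We claim that every step with $\rho_s\ge\delta$ and $V_s\le\lambda^2\rho_s$ satisfies
\begin{equation}\label{eq:nojump}
r:=\max\{\rho_t,\delta\}\ge2\theta\rho_s .
\end{equation}
If $\rho_s<C_1r\log(e/r)$, then $\rho_s\le3C_1\lambda r$, which gives the claim. Otherwise Lemma~\ref{lem:rigid} applies with $a=\sqrt{\rho_s}$. Together with Proposition~\ref{prop:fresh}, it gives
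\[
c_1\rho_s/\lambda\le B_t(\sqrt{\rho_s})\le12\delta+2r\le14r,
\]
and the claim follows again.

\paragraph{No scale is skipped.}
The output resampled at time $0$ is independent of $G$. Hence $B_0(1)=\Pr[N(0,1-1/N)\le-1]>0.15$. Let $\bar r\le0.01$ be a positive absolute constant with $C_1\bar r\log(e/\bar r)\le1$. If $r_0\le\bar r$, then Lemma~\ref{lem:rigid} would give $B_0(1)\le14\bar r\le0.14$. Thus $r_0>\bar r\ge\max\{\theta,\rho_*\}$ for small $\gamma$.

Let $\kappa$ be the first $k$ with $r_k\le\rho_*$. Since $r_k\le2^{-k}$, we have $1\le\kappa\le K$. With $r_{-1}:=1$, we prove by induction that
\begin{equation}\label{eq:ratio}
r_k\ge\theta r_{k-1}\qquad\text{for }0\le k\le\kappa .
\end{equation}
The case $k=0$ has just been shown. Assume~\eqref{eq:ratio} for some $k<\kappa$. There are two cases.
\begin{itemize}
\item If $\tau_{k+1}=\tau_k'$, consider the step $(s,t)=(\tau_k,\tau_k')$. Here $\rho_s=r_k$. By~\eqref{eq:V2}, or by $V_0\le2$ when $k=0$, we have $V_s\le3r_{k-1}\le3r_k/\theta\le\lambda^2\rho_s$ for small $\gamma$.
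\item If $\tau_{k+1}>\tau_k'$, consider the step $(s,t)=(\tau_{k+1}-1,\tau_{k+1})$. Here $\rho_s>r_k/2$, and $V_s\le3r_k\le\lambda^2\rho_s$.
\end{itemize}
In both cases $\rho_s\ge\delta$, so~\eqref{eq:nojump} gives $\max\{r_{k+1},\delta\}\ge\theta r_k$. Since $\theta r_k>\theta\rho_*>\delta$, this proves~\eqref{eq:ratio} for $k+1$.

\paragraph{The forbidden scale.}
Let $t=\tau_\kappa$ and $\rho=r_\kappa$. By~\eqref{eq:ratio} and~\eqref{eq:V2},
\[
2000\delta\le\rho\le\rho_*,\qquad V_t\le3\rho/\theta\le3\gamma^2 .
\]
Condition on $\cF_t$, and let $\sigma'$ be resampled at time $t$. By (P2), we have $\|\sigma'-m_t\|^2\le2\rho$ with probability $1-o(1)$. Given such a $\sigma'$, each $Y_i=(G\sigma')_i$ is Gaussian with variance at most $2V_t+4\rho\le9\gamma^2$.

Let $\chi_i$ be the sign of $(\bar G_t\sigma')_i$, which is the conditional mean of $Y_i$; here and below zero has sign $+1$. The vector $\chi$ is conditionally independent of $\sigma$. If $\sigma_i\ne\chi_i$, then $\sigma_iY_i\le\gamma/2$ or $\chi_iY_i<-\gamma/2$. By~\eqref{eq:amb} and Lemma~\ref{lem:gauss}(b), with all expectations conditional on $\cF_t$,
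\[
\frac\rho4\le\E\fr\{\sigma_iY_i\le\gamma/2\}+12\,\E\fr\{|Y_i|\le\gamma/2\}+o(1)\le13\,\E\fr\{\sigma_iY_i\le\gamma/2\}+o(1).
\]
Since $\rho\log(e/\rho)\le3c_3\gamma^2$, we may apply~\eqref{eq:rigid} with $r=\rho$ and $a=\gamma/2$. This yields
\[
\rho/4\le13(12\delta+12C_1c_3\rho)+o(1)\le156\delta+\rho/8+o(1).
\]
Hence $\rho\le1300\delta$, a contradiction. It remains to prove Propositions~\ref{prop:explore} and~\ref{prop:fresh}. \qed

\section{Spread explorations: proof of Proposition~\ref{prop:explore}}\label{sec:explore}

\subsection{A decomposition lemma}

Write $m(\nu)$ and $S(\nu)$ for the mean and Shannon entropy of a law $\nu$. The next lemma is a form of the optimality conditions of rate--distortion theory~\cite{Ber71}. It plays the role of the pinning lemma~\cite{Mon08,RT12} and of the low-entropy decompositions in~\cite{Aus18,Eld20,EM22}.

\begin{lemma}\label{lem:decomp}
Every law $\mu$ on $\{\pm1\}^N$ is a finite mixture $\sum_jw_j\nu_j$ of spread laws with
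\[
S(\mu)-\sum_jw_jS(\nu_j)\le\eta\Bigl(\sum_jw_j|m(\nu_j)|^2-|m(\mu)|^2\Bigr).
\]
The mixture can be chosen measurably in $\mu$.
\end{lemma}

\begin{proof}
Let $\Psi(\nu)=-\eta|m(\nu)|^2-S(\nu)$, and minimize $\sum_jw_j\Psi(\nu_j)$ over all finite mixtures equal to $\mu$. By Carath\'eodory's theorem, $2^N+1$ components suffice. Compactness and measurable selection then give a minimizer that is measurable in $\mu$. Comparing it with the trivial mixture gives the stated inequality.

Let $\nu$ be a component of positive weight, and let $\pi\ll\nu$. For small $x>0$, the measure $\nu_x=(\nu-x\pi)/(1-x)$ is a law. Minimality gives $\Psi(\nu)\le x\Psi(\pi)+(1-x)\Psi(\nu_x)$. Differentiating at $x=0$, we obtain
\[
0\le\Psi(\pi)-\Psi(\nu)-\mathrm D\Psi(\nu)[\pi-\nu]=\KL(\pi\|\nu)-\eta|m(\pi)-m(\nu)|^2 .
\]
By the Gibbs variational principle,
\[
\log\E_\nu e^{\ip z{\sigma-m(\nu)}}=\max_{\pi\ll\nu}\bigl[\ip z{m(\pi)-m(\nu)}-\KL(\pi\|\nu)\bigr]\le\frac{|z|^2}{4\eta}.\qedhere
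\]
\end{proof}

\subsection{Constructing the filtration}

Let $g^\circ$ be a standard Gaussian vector conditioned on the success event $\soft_{2\gamma}(\A(g^\circ),M(g^\circ))\le\delta$. Set $\sigma=\A(g^\circ)$, and let $\cF_0^-$ be trivial.

Given $\cF_t^-$, apply Lemma~\ref{lem:decomp} to the conditional law $\mu$ of $\sigma$. Using fresh randomness, draw a label $J_t$ that equals $j$ with probability $w_j\nu_j(\sigma)/\mu(\sigma)$. Let $\cF_t$ be generated by $\cF_t^-$ and $J_t$. The law of $\sigma$ given $\cF_t$ is then $\nu_{J_t}$, so (P2) holds.

Next choose an $\cF_t$-measurable unit vector $u_{t+1}$ orthogonal to $u_1,\dots,u_t$. Let $\cF_{t+1}^-$ be generated by $\cF_t$ and $\zeta_{t+1}^\circ=\ip{u_{t+1}}{g^\circ}$. The directions are chosen in rounds $k=0,\dots,K-1$. Round $k$ starts at time $\tau_k$ and has two phases.
\begin{enumerate}
\item Append at most $N$ directions, all chosen at time $\tau_k$, so that the span contains $f_1(x_k),\dots,f_N(x_k)$. This phase ends at time $\tau_k'$.
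\item While $\rho_t>r_k/2$, run $\A$ on $g^\circ$ up to its first query outside the current span. Append the normalized orthogonal component of that query. This phase ends at time $\tau_{k+1}$.
\end{enumerate}
In the second phase such a query exists, since otherwise $\sigma$ would be determined and $\rho_t=0$. After round $K-1$, complete the basis in any measurable way. We have $\tau_K\le cN^2+KN\le R$, so (P4) holds.

\subsection{Restoring Gaussianity}

The conditioning and the labels have distorted the law of the answers. We now show that the distortion is small and remove it.

The label $J_t$ depends on $g^\circ$ only through $\sigma$ and $\cF_t^-$. So Lemma~\ref{lem:decomp} bounds the conditional mutual information:
\[
I_t:=I(g^\circ;J_t\mid\cF_t^-)\le\eta\,\E\bigl(|m_t|^2-|\E[\sigma\mid\cF_t^-]|^2\bigr).
\]
These are distinct increments of the second moment of one martingale, whose norm is at most $\sqrt N$. Hence $\sum_tI_t\le\eta N$.

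Let $\Gamma_t$ be the standard Gaussian law conditioned on $\ip{u_j}{\cdot}=\zeta_j^\circ$ for all $j\le t$. Let $L_t$ and $L_t^-$ be the expected divergences from $\Gamma_t$ of the law of $g^\circ$ given $\cF_t$ and given $\cF_t^-$. Let $\ell_t$ be the expected divergence from $N(0,1)$ of the law of $\zeta_t^\circ$ given $\cF_{t-1}$. The success event has probability at least $e^{-\eta N}$, and the chain rule gives
\[
L_0^-\le\eta N,\qquad L_t=L_t^-+I_t,\qquad L_{t-1}=\ell_t+L_t^- .
\]
Therefore $\sum_t\ell_t\le2\eta N$.

We use the one-dimensional inequality of Talagrand~\cite{Tal96}: if $X$ has a law $\nu$ of finite divergence from $N(0,1)$, and $T$ is the monotone map carrying $\nu$ to $N(0,1)$, then $\E(X-T(X))^2\le2\KL(\nu\|N(0,1))$. Let $\zeta_t$ be the image of $\zeta_t^\circ$ under this map for its conditional law given $\cF_{t-1}$. Then (P1) holds, and $g=\sum_t\zeta_tu_t$ satisfies $\E|g-g^\circ|^2\le4\eta N$. By~\eqref{eq:basic},
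\[
\E\soft_\gamma(\sigma,M(g))\le\delta+\gamma^{-2}\,\E\|M(g-g^\circ)\sigma\|^2\le\delta+8\eta/\gamma^2=2\delta ,
\]
which is (P3). \qed

\section{Unmeasured fields: proof of Proposition~\ref{prop:fresh}}\label{sec:fresh}

Choose $\eps>0$ small in terms of $\delta$, and then $c$ small in terms of $\eps$ and $\eta$. Fix a step $(s,t)$. All statements below are restricted to the event $\rho_s\ge\delta$. Call an event \emph{very likely} if it fails with probability $e^{-\Omega(N)}$, uniformly over steps.

Let $\sigma'$ be resampled at time $t$, and write
\[
m=m_s,\quad\rho=\rho_s,\quad V=V_s,\quad a=\sqrt\rho,\quad d=\sigma'-m .
\]
Given $\cF_t$, the vector $\sigma'$ has the law of $\sigma$, so the same is true given $\cF_s$. Hence~\eqref{eq:tails} applies to $d$ conditionally on $\cF_s$. Note also that $t$ and $u_1,\dots,u_t$ are $\cF_s$-measurable. Given $\cF_t$ and $\sigma'$, the vector $G\sigma'$ is Gaussian with mean $\bar G_t\sigma'$. We study its variances first and its mean second.

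\subsection{Variance estimates}

\begin{lemma}\label{lem:var}
Very likely, $\operatorname{Var}((G\sigma')_i\mid\cF_t,\sigma')\ge\rho/4$ for all but $\eps N$ indices $i$.
\end{lemma}

\begin{proof}
Let $Q=\sum_{j\le t}M(u_j)^2$. For every $x$ we have $x^{\mathsf T}Qx=\sum_i|\Pi_tf_i(x)|^2\le|x|^2$. Also $\tr Q\le2R/N\le5cN$. By~\eqref{eq:tails}, very likely $d^{\mathsf T}Qd\le\eps^3N$ and $|\ip dm|\le\eps N$. Then $|\Pi_tf_i(d)|\le\eps$ for all but $\eps N$ indices.

Now $\ip{\sigma'}d=\rho N-\ip dm$ and $|d|^2=\rho N-2\ip dm$. For those indices, \eqref{eq:basic} therefore gives
\[
\ip{(I-\Pi_t)f_i(\sigma')}{f_i(d)}\ge\rho-3\eps,\qquad|f_i(d)|^2\le\rho+2\eps .
\]
The variance in question is $|(I-\Pi_t)f_i(\sigma')|^2$. By Cauchy--Schwarz it is at least $(\rho-3\eps)^2/(\rho+2\eps)\ge\rho/4$.
\end{proof}

\subsection{Mean estimates}

The vector $d$ may be strongly correlated with the answers obtained during the step, so $\bar G_td$ need not be small. This is the Onsager reaction familiar from~\cite{Bol14}. The next lemma shows that it has few possible values.

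\begin{lemma}\label{lem:shift}
There is an $\cF_s$-measurable set $\cN\subset\R^N$ of size $e^{o(N)}$ such that, very likely, $\|\bar G_td-\mu\|\le10\eps$ for some $\mu\in\cN$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $\E e^{x\|\bar G_j\|_\op}\le\E e^{x\|G\|_\op}$ for $x\ge0$ and every stopping time $j$. Very likely, then, $\bar G_s$ and $\bar G_t$ have operator norm at most $3$. Very likely we also have $\|\bar G_s\|_F^2\le(2/N)\sum_{j\le R}\zeta_j^2\le4R/N$. Applying~\eqref{eq:tails} with $Q=\bar G_s^2$ shows that very likely $\|\bar G_sd\|\le\eps$.

It remains to consider
\[
W=\bar G_t-\bar G_s=\sum_{s<j\le t}\zeta_jM(u_j).
\]
Given $\cF_s$, these $\zeta_j$ are independent standard normals. The matrix $T=\sum_{s<j\le t}M(u_j)^2$ has trace at most $2$. Let $U$ be the span of its eigenvectors with eigenvalue above $N^{-1/2}$, so that $\dim U\le2\sqrt N$. Let $P$ be the projection onto $U^\perp$.

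Put $A_j=PM(u_j)P$. Then $\sum_jA_j^2\preceq PTP$. Wick's formula and the inequality $\tr(ABAB)\le\tr(A^2B^2)$ for symmetric matrices give
\[
\E\bigl[\tr\,(PWP)^4\mid\cF_s\bigr]\le3\tr\Bigl[\Bigl(\sum_jA_j^2\Bigr)^2\Bigr]\le6N^{-1/2}.
\]
The norm $\|PWP\|_\op$ is a $\sqrt{2/N}$-Lipschitz function of the $\zeta_j$. By Gaussian concentration it is very likely at most $\eps$. By~\eqref{eq:tails}, very likely $\|(I-P)d\|\le\eps$. Now write
\[
Wd=(I-P)Wd+PW(I-P)d+PWPd .
\]
Since $\|W\|_\op\le6$ and $\|d\|\le2$, the last two terms have $\|\cdot\|$-norm at most $6\eps$ and $2\eps$. The first term lies in $\{x\in U:\|x\|\le12\}$. Take $\cN$ to be an $\eps$-net of this ball, of size $\exp(O(\sqrt N\log(1/\eps)))$.
\end{proof}

\begin{lemma}\label{lem:count}
Very likely, for every $\mu\in\cN$ the vector $Y=\bar G_tm+\mu$ satisfies
\[
\fr\{\sigma_i'Y_i\le2a\}\ge\frac{\rho/4-\eps}{1+2\sqrt V/a}-\eps .
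\]
\end{lemma}

\begin{proof}
Condition on $\cF_s$ and fix $\mu$. Then $Y$ is Gaussian, and $\Cov(Y)\preceq\Cov(Gm\mid\cF_s)\preceq VI$. Let $\chi_i$ be the sign of the mean of $Y_i$, and put $p=\fr\{\sigma_i'Y_i\le2a\}$. By~\eqref{eq:amb} and~\eqref{eq:tails}, very likely $\fr\{\sigma_i'\ne\chi_i\}\ge\rho/4-\eps$.

Choose $(1/a)$-Lipschitz functions $\psi_1,\psi_2$ with
\[
\mathbf 1_{x<-2a}\le\psi_1(x)\le\mathbf 1_{x<-a},\qquad\mathbf 1_{|x|\le a}\le\psi_2(x)\le\mathbf 1_{|x|\le2a}.
\]
Lemma~\ref{lem:gauss}(b) gives $\E\psi_1(\chi_iY_i)\le(2\sqrt V/a)\,\E\psi_2(Y_i)$. By Gaussian concentration, the averages over $i$ of $\psi_1(\chi_iY_i)$ and of $\psi_2(Y_i)$ are very likely within $\eps$ of their means. The second average is at most $p$, so
\[
\fr\{\chi_iY_i<-2a\}\le(2\sqrt V/a)(p+\eps)+\eps .
\]
If $\sigma_i'\ne\chi_i$, then $\sigma_i'Y_i\le2a$ or $\chi_iY_i<-2a$. Hence $\rho/4-\eps\le(1+2\sqrt V/a)(p+\eps)$. A union bound over $\cN$ finishes the proof.
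\end{proof}

\subsection{Completing the proof}

Call an index $i$ \emph{vulnerable} if $\sigma_i'(\bar G_t\sigma')_i\le3a$ and $\operatorname{Var}((G\sigma')_i\mid\cF_t,\sigma')\ge a^2/4$. For the vector $\mu$ of Lemma~\ref{lem:shift}, the vectors $\bar G_t\sigma'$ and $\bar G_tm+\mu$ differ by more than $a$ in at most $100\eps^2N/\delta$ coordinates. Recall that $\rho\ge\delta$ and $V\le2$. For small $\eps$, Lemmas~\ref{lem:var}--\ref{lem:count} therefore show that, very likely, the fraction of vulnerable indices is at least
\[
\frac{\rho/4-\eps}{1+2\sqrt V/a}-2\eps-\frac{100\eps^2}\delta\ \ge\ \frac\rho{20}\min\bigl\{1,\sqrt{\rho/V}\bigr\}.
\]
By Markov's inequality, it is very likely that this event has conditional probability at least $1/2$ given $\cF_t$.

Given $\cF_t$ and $\sigma'$, a vulnerable index satisfies $\sigma_i'(G\sigma')_i\le-a$ with probability at least $\Pr[N(0,1)\le-8]$. The bound of Proposition~\ref{prop:fresh} thus very likely holds for our step, with $c_1=\Pr[N(0,1)\le-8]/40$. A union bound over the $R+K$ steps completes the proof. \qed

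\section{Achievability result: proof of Theorem~\ref{thm:alg}}

The algorithm is a constructive version of the classical stability argument~\cite{PP79,MW15}: if many spins are soft, then flipping a suitable set of them raises $H$.

With $C$ from Lemma~\ref{lem:gauss} and $\lambda=\log(1/\gamma)$, set
\[
\Lambda=\sqrt{3C\lambda},\qquad p=(36\Lambda)^{-2},\qquad n=\lceil36^4\Lambda^2\gamma^2N\rceil,\qquad r=n/N .
\]
Start from any $\sigma$ and repeat the following at most $\lceil\log N\rceil$ times.
\begin{itemize}
\item \textbf{Test.} Query $G\sigma$. If fewer than $2n$ spins are $\gamma$-soft, stop. Otherwise choose disjoint $n$-sets $A_1,A_2$ of $\gamma$-soft spins. Write $Z_{ij}=\sigma_i\sigma_jG_{ij}$.
\item \textbf{Propose.} Put each $j\in A_1$ into $F_1$ independently with probability $p$. Query $X_i=\sum_{j\in F_1}Z_{ij}$ for all $i\in A_2$. Put each $i\in A_2$ with $X_i>0$ into $F_2$ independently with probability $p$.
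\item \textbf{Accept.} Flip the spins in $F=F_1\cup F_2$ if this raises $H$ by at least $pn\gamma$.
\end{itemize}
Each iteration takes $O(N)$ queries, and $2n/N=O(\gamma^2\lambda)$. It remains to show that whp the algorithm stops.

Assume $\cE$. Since $r\ge\gamma^2$, every submatrix of $Z$ with at most $n$ rows and $n$ columns has norm at most $\Lambda\sqrt r$. Assume also that
\[
\sum_{i\in A_2,\,j\in A_1}|G_{ij}|\ge\frac{n^2}{2\sqrt N}\qquad\text{for all disjoint $n$-sets $A_1,A_2$.}
\]
This fails with probability at most $4^Ne^{-\Omega(n^2)}=o(1)$. Expectations below are over the proposal.

Flipping $F$ changes $H$ by
\[
\Delta=-2\sum_{i\in F}\sigma_i(G\sigma)_i+2\,\mathbf 1_F^{\mathsf T}Z\mathbf 1_F .
\]
The first term has mean at least $-4\gamma pn$. For the second, let $A_+=\{i\in A_2:X_i>0\}$. Since $Z$ has zero diagonal and $2X_i^+=|X_i|+X_i$,
\begin{align*}
\E\,\mathbf 1_F^{\mathsf T}Z\mathbf 1_F
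&=p\sum_{i\in A_2}\E|X_i|+p^2\Bigl(\mathbf 1_{A_1}^{\mathsf T}Z\mathbf 1_{A_1}+\mathbf 1_{A_2}^{\mathsf T}Z\mathbf 1_{A_1}+\E\,\mathbf 1_{A_+}^{\mathsf T}Z\mathbf 1_{A_+}\Bigr)\\
&\ge p\sum_{i\in A_2}\E|X_i|-3p^2\Lambda\sqrt r\,n .
\end{align*}

Let $F_1'$ be an independent copy of $F_1$, with corresponding sums $X_i'$, and let $J=F_1\triangle F_1'$. Given $J$, the difference $X_i-X_i'$ is a sum of the $Z_{ij}$, $j\in J$, with independent uniform signs. Khintchine's inequality and Cauchy--Schwarz give
\[
2\,\E|X_i|\ge\E|X_i-X_i'|\ge\E\sum_{j\in J}\frac{|G_{ij}|}{\sqrt{2|J|}}=\frac{\E\sqrt{|J|}}{\sqrt2\,n}\sum_{j\in A_1}|G_{ij}| .
\]
For large $N$ we have $\E\sqrt{|J|}\ge\sqrt{pn}$, and so $\sum_{i\in A_2}\E|X_i|\ge\sqrt{pr}\,n/6$. By our choice of parameters, $3p\Lambda\sqrt r=\sqrt{pr}/12$ and $\sqrt{pr}\ge36\gamma$. Hence
\[
\E\Delta\ge2pn\bigl(\sqrt{pr}/12-2\gamma\bigr)\ge2pn\gamma .
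\]
Since $|H|\le3N/2$, each proposal is accepted with probability at least $pr\gamma/3$. For the same reason, at most $3/(pr\gamma)$ proposals can be accepted. Both quantities are constants, so whp the algorithm stops within $\lceil\log N\rceil$ iterations. \qed

\appendix
\section{Appendix}

\subsection{Proof of Corollary~\ref{cor:dyn}}\label{apx:dyn}

Part (a) follows from Theorem~\ref{thm:main} and a union bound over the number of updates, since each update uses one query.

For part (b), we simulate steepest ascent with $O(N/\log N)$ queries per flip. Let $\ell=N^{-1/5}$, $k=\lceil N^{1/4}\rceil$ and $n=\lceil10N/\log N\rceil$. We claim that whp no configuration has $n$ stabilities in one interval of length $2\ell$.

Fix $\sigma$, an $n$-set $A$ and an interval of length $4\ell$. Given the entries of $G$ inside $A$, the stabilities on $A$ are independent Gaussians of variance at least $1/2$. They all lie in the interval with probability at most $(3\ell)^n=e^{-2N+o(N)}$. On $\cE$ all stabilities lie in $[-N,N]$, so polynomially many intervals suffice. A union bound over these and the at most $4^N$ pairs $(\sigma,A)$ proves the claim.

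The simulation records all $N$ stabilities once every $k$ flips. Whp $2k\max_{i,j}|G_{ij}|\le\ell$. Then a spin that has not flipped since the last record has stability within $\ell$ of its recorded value. To find the smallest stability, it therefore suffices to query two groups of spins:
\begin{itemize}
\item the at most $k$ spins flipped since the last record;
\item those other spins whose recorded value is within $2\ell$ of the smallest recorded value among the other spins.
\end{itemize}
By the claim, the second group has fewer than $n$ members. So $T$ flips cost at most $N+T(N/k+k+n)$ queries, which is at most $cN^2$ when $T\le(c/12)N\log N$. Let the simulation abort if it would exceed this budget. Theorem~\ref{thm:main} and a union bound over $T$ now give (b). \qed

\subsection{Proof of Lemma~\ref{lem:gauss}}\label{apx:gauss}

(a) For fixed $n$-sets $A,B$, the norm $\|G_{A,B}\|_\op$ has mean $O(\sqrt{n/N})$ and is $\sqrt{2/N}$-Lipschitz in $g$. For large $C$, Gaussian concentration shows that it violates the stated bound with probability at most $(eN/n)^{-4n}$. There are at most $(eN/n)^{2n}$ pairs $(A,B)$, and $\sum_n(eN/n)^{-2n}=o(1)$. Smaller sets are contained in $n$-sets. The bound $\|G\|_\op\le3$ is standard.

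(b) We may assume that $\chi=1$ and that $Y$ has variance $v>0$. Its density $\varphi$ increases on $(-\infty,0]$, so $\Pr[|Y|\le a]\ge a\varphi(-a)$. Moreover $\varphi(-a-x)\le\varphi(-a)e^{-x^2/(2v)}$ for $x\ge0$. Hence $\Pr[Y<-a]\le\varphi(-a)\sqrt{\pi v/2}$, and the claim follows. \qed

\end{document}
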